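# The minimax rate of online learning in zero-sum Markov games is $H^4$, not $H^3$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of episodes needed to learn an $\varepsilon$-Nash equilibrium of a two-player zero-sum Markov game with horizon $H$, $S$ states, and $A$ and $B$ actions. The best known bounds linear in $A+B$ are $\Omega(H^3S(A+B)/\varepsilon^2)$ and $\widetilde O(H^5S(A+B)/\varepsilon^2)$. We improve both. For small $\varepsilon$, and state and action sets of sufficiently large polynomial size in $H$, the answer is
$$\widetilde\Theta\big(H^4S(A+B)/\varepsilon^2\big).$$
The upper bound uses a skew-symmetric cancellation that leaves only variances along unilateral deviations, so it needs no optimism or pessimism. The lower bound shows that, unlike in single-agent reinforcement learning, online access costs a factor of $H$ more transitions than a simulator.

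## 1. Introduction

### Setting

A game has $S$ states, action sets $[A]$ and $[B]$, horizon $H$, step-dependent transitions $P_h$, deterministic rewards $r_h(s,a,b)\in[0,1]$, and a fixed initial state. The learner controls both players and observes complete episodes.

Let $V^{\mu,\nu}$ be the expected total reward of a policy pair, and let $V^\star$ be the value of the game. The pair is *$\varepsilon$-Nash* if
$$\max_{\mu'}V^{\mu',\nu}-\min_{\nu'}V^{\mu,\nu'}\le\varepsilon .$$
Throughout, $\varepsilon\in(0,1]$. Let $N^\star$ be the smallest episode budget with which some learner outputs an $\varepsilon$-Nash pair with probability at least $2/3$ in every such game. The output may be history-dependent, and computation is unrestricted.

### Previous results

| Result | Episodes |
|---|---|
| Nash V-learning [1] | $\widetilde O(H^6S(A+B)/\varepsilon^2)$ |
| V-learning [2, 3] | $\widetilde O(H^5S(A+B)/\varepsilon^2)$ |
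| Nash-VI [4]; model-free version [5] (leading term) | $\widetilde O(H^3SAB/\varepsilon^2)$ |
| Lower bound, inherited from MDPs [6] | $\Omega(H^3S(A+B)/\varepsilon^2)$ |

Li, Chi, Wei and Chen [7] asked whether the optimal dependence on the horizon and on the actions can be attained together. They answered this for a generative model, where $\widetilde O(H^4S(A+B)/\varepsilon^2)$ *transitions* suffice. That is as much data as $\widetilde O(H^3S(A+B)/\varepsilon^2)$ episodes contain.

The online problem remained open. Feng et al. [5] leave the removal of even one factor of $H$ from V-learning as future work. See [8, §7.2] for a recent account.

### New results

**Theorem 1.** For every $\delta\in(0,1)$, there is a learner that outputs an $\varepsilon$-Nash pair of Markov policies with probability at least $1-\delta$, using
$$O\!\left(\Big(\frac{H^4S(A+B)}{\varepsilon^2}+\frac{H^5S^3A^2B^2}{\varepsilon}\Big)\log\frac{2HSAB}{\varepsilon\delta}\right)$$
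episodes.

**Theorem 2.** There are absolute constants $c,C>0$ with the following property. Let $\Delta=\lceil\log S/\log\max(A,B)\rceil$. If $H\ge C\Delta$ and $\min(S,A,B)\ge H^{14}$, then for every $\varepsilon\in(0,1]$,
$$N^\star\ \ge\ \frac{c}{\Delta^2\log^2H}\cdot\frac{H^4S(A+B)}{\varepsilon^2}.$$

The factor $\Delta$ is always $O(\log S)$. It is constant when $S$ is polynomial in $\max(A,B)$.

**Corollary.** Under the hypotheses of Theorem 2, if $\varepsilon\le (A+B)/(HS^2A^2B^2)$, then $N^\star=\widetilde\Theta(H^4S(A+B)/\varepsilon^2)$.

In particular, no learner achieves $\widetilde O(H^{4-\alpha}S(A+B)/\varepsilon^2)$ on all games for any $\alpha>0$. This remains true with an additive term $\mathrm{poly}(H,S,A,B)/\varepsilon$.

Theorem 2 needs some size condition, because Nash-VI beats its bound when $\min(A,B)\ll H$. We have not optimized the exponent 14. We do not determine the rate for all smaller state and action sets, or for larger $\varepsilon$.

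### The idea

Zhang, Chen and Jiang [9] study offline learning in one-step KL-regularized games. They observe that skew symmetry cancels the error term coupling the two learned policies. Only errors along unilateral deviations remain, so pessimism is unnecessary.

We apply this principle to *variances* in a multi-step game. A standard second-order regret bound at a state involves the variance under the learner's own joint play. Summed along the trajectory of a deviating player, these variances have no telescoping structure, and the trivial bound is $H^3$.

We instead run multiplicative weights on the skew-symmetric form of the local game. The learner's own term then cancels exactly, leaving only variances under unilateral deviations. These telescope along the deviator's trajectory, which gives Theorem 1.

Theorem 2 is a separate construction showing that this rate is optimal. Notation is local to each of the next two sections.

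## 2. The upper bound

Let $\iota=C_1\log(2HSAB/(\varepsilon\delta))$ for a large absolute constant $C_1$. The failure probabilities below then sum to at most $\delta$.

### 2.1 A local solver with unilateral variances

Suppose a query $(a,b)$ returns an independent sample $Y\in[0,G]$ whose law depends on $(a,b)$, where $G\le H$. Write $\mathbb E_{a,\nu}$ for expectation when $a$ is fixed and $b\sim\nu$. Define $\mathbb E_{\mu,b}$ likewise.

Fix $0<\lambda\le1/(4H)$ and set $w_1(a,b)=1$. In each round $t=1,\dots,K$:

1. Let $\mu_t,\nu_t$ be the marginals of the distribution proportional to $w_t$.
2. For each $a$, query $a$ against a fresh draw from $\nu_t$, obtaining $Y_t(a)$.
3. For each $b$, query $b$ against a fresh draw from $\mu_t$, obtaining $Y'_t(b)$.
4. Set $w_{t+1}(a,b)=w_t(a,b)\big(1+\lambda(Y_t(a)-Y'_t(b))\big)$.

The sampling pattern is that of [7], and the update is Prod [10]. Using skew symmetry to control a multiplicative potential goes back to [11].

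Put $\psi(x)=x-2\lambda x^2$ and
$$f(v)=\max_a\frac1K\sum_t\psi(Y_t(a)-v),\qquad g(v)=\max_b\frac1K\sum_t\psi(v-Y'_t(b)).$$
Output $\mu=\frac1K\sum_t\mu_t$, $\nu=\frac1K\sum_t\nu_t$, and a minimizer $v$ of $\max(f,g)$ over the grid $\{0,G/K,\dots,G\}$.

**Lemma 3.** With probability at least $1-3AB(K+1)e^{-\iota}$, for all $a$ and $b$,
$$\mathbb E_{a,\nu}\big[(Y-v)-5\lambda(Y-v)^2\big]\le\frac{2\iota}{\lambda K},\qquad
\mathbb E_{\mu,b}\big[(v-Y)-5\lambda(Y-v)^2\big]\le\frac{2\iota}{\lambda K}.\tag{1}$$

*Proof.* Let $Q$ be the matrix of mean answers, let $\Phi_t=\sum_{a,b}w_t(a,b)$, and let $\mathbb E_t$ condition on earlier rounds. The matrix $Q(a,b')-Q(a',b)$, indexed by the pairs $(a,b)$ and $(a',b')$, is skew-symmetric. Its quadratic form vanishes:
$$\mathbb E_t\Phi_{t+1}-\Phi_t=\lambda\Phi_t\big(\mu_t^\top Q\nu_t-\mu_t^\top Q\nu_t\big)=0.$$
By Markov's inequality, $\Phi_{K+1}\le e^\iota$ except with probability $ABe^{-\iota}$. On this event, every $\log w_{K+1}(a,b)$ is at most $\iota$.

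Use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, and $(Y-Y')^2\le2(Y-v)^2+2(v-Y')^2$. These give
$$f(v)+g(v)\le\frac{\iota}{\lambda K}\qquad\text{for every }v\in[0,G].$$

On $[-H,H]$, the function $\psi$ preserves signs and is 2-Lipschitz. Thus $f(0)\ge0\ge g(0)$ and $f(G)\le0\le g(G)$. At some point, therefore, $f=g\le\iota/(2\lambda K)$. Rounding that point to the grid shows that the output satisfies
$$\max(f(v),g(v))\le\frac{\iota}{2\lambda K}+\frac GK\le\frac{\iota}{\lambda K}.\tag{2}$$

Now fix $a$ and a grid point $v$. Put $x_t=Y_t(a)-v$ and $\xi_t=\psi(x_t)$. Then $|\xi_t|\le\frac32|x_t|$ and $|\lambda\xi_t|\le1$, so
$$\mathbb E_te^{-\lambda\xi_t}\le\exp\big(-\lambda\,\mathbb E_t[\xi_t-\lambda\xi_t^2]\big).$$
Apply Markov's inequality to the resulting supermartingale. Except with probability $e^{-\iota}$,
$$\sum_t\mathbb E_t[x_t-5\lambda x_t^2]\le\sum_t\mathbb E_t[\xi_t-\lambda\xi_t^2]\le\sum_t\xi_t+\frac\iota\lambda .$$
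The left side is $K$ times the first expectation in (1). The same argument applies to each $b$. A union bound over the $(A+B)(K+1)$ choices, together with (2), completes the proof. ∎

### 2.2 Reaching the states

The next lemma follows the reward-free exploration approach of [12], combined with a log-barrier design as in [13].

Given a set of *kept* transitions $(h,s,a,b,s')$, let $q_h^\pi(s)$ be the probability that the joint policy $\pi$ reaches $s$ at step $h$ using only kept transitions.

**Lemma 4.** Let $\zeta\in(0,1)$. Using $O(H^4S^3A^2B^2\iota/\zeta)$ episodes, one can find a set of kept transitions and policy mixtures $\rho_1,\dots,\rho_H$ with the following property. Except with probability $4HS^2ABe^{-\iota}$, for every joint Markov policy $\pi$:

1. The probability that $\pi$ uses a transition that is not kept is at most $\zeta$.
2. For every $h$, we have $\sum_s q_h^\pi(s)/d_h(s)\le3S$. Here $d_h(s)=\Pr_{\rho_h}(s_h=s)$ and $0/0=0$.

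*Proof.* We build substochastic kernels $\widehat P_1,\dots,\widehat P_H$ in order. Let $\widehat q_h^\pi$ denote reaching probabilities under them. Put $\tau=C_2H^2\iota$ and $n=\lceil6\tau HS^2AB/\zeta\rceil$.

At stage $h$, let $\pi_s$ maximize $\widehat q_h^\pi(s)$. For each $(s,a,b)$, run $\pi_s$ for $n$ episodes, playing $(a,b)$ at step $h$. Count the episodes with $s_h=s$, and for each $s'$ count those that also have $s_{h+1}=s'$. If the latter count is at least $\tau$, keep the transition and let $\widehat P_h(s'|s,a,b)$ be the ratio of the two counts. Otherwise set it to zero.

Conditionally on earlier stages, each count $X$ is binomial. Bernstein's inequality gives $|X-\mathbb EX|\le\sqrt{2\iota\,\mathbb EX}+\iota$ except with probability $2e^{-\iota}$. For large $C_2$, it follows that counts of at least $\tau$ are within a factor $e^{1/(4H)}$ of their means, and smaller counts have mean at most $2\tau$.

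Consequently, $\widehat P$ is within a factor $e^{1/(2H)}$ of $P$ on kept transitions. Hence $\widehat q_h^\pi$ is within a factor $e^{1/2}$ of $q_h^\pi$. For a transition that is not kept,
$$q_h^\pi(s)P_h(s'|s,a,b)\le e\,q_h^{\pi_s}(s)P_h(s'|s,a,b)\le 2e\tau/n.$$
Summing over the first such transition used proves the first claim.

Let $\rho_h$ maximize $\sum_s\log\widehat q_h^\rho(s)$ over mixtures, where the sum ranges over states reachable under $\widehat P$. First-order optimality gives $\sum_s\widehat q_h^\pi(s)/\widehat q_h^{\rho_h}(s)\le S$. Since $d_h\ge q_h^{\rho_h}$, the second claim follows. ∎

### 2.3 Proof of Theorem 1

Set
$$\zeta=\frac{\varepsilon}{8H},\qquad\lambda=\frac{\varepsilon}{40H^2},\qquad N=\Big\lceil\frac{96HS(A+B)\iota}{\lambda\varepsilon}\Big\rceil.$$

**Algorithm.** Apply Lemma 4 and put $\widehat V_{H+1}=0$. For $h=H,\dots,1$, run $N$ episodes that follow $\rho_h$ until step $h$. Use each visit to $s$ as the next query of a local solver at $(h,s)$, with answer
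$$Y=r_h(s,a,b)+\widehat V_{h+1}(s')\in[0,H-h+1].$$
Compute the solver's output from its completed rounds, and call it $(\widehat\mu_h(s),\widehat\nu_h(s),\widehat V_h(s))$. If no round was completed, use arbitrary policies and value zero. The total number of episodes is as stated in the theorem.

**Local errors.** The visit counts do not depend on the actions played at step $h$, so we may condition on them when applying Lemma 3. We claim that (1) holds at every $(h,s)$ with right side
$$e_h(s)=\frac{8(A+B)\iota}{\lambda Nd_h(s)}.$$
If $Nd_h(s)\ge8(A+B)\iota$, a Chernoff bound gives at least $Nd_h(s)/2$ visits, except with probability $e^{-\iota}$. Then $K\ge Nd_h(s)/(4(A+B))$, and Lemma 3 applies. Otherwise $e_h(s)\ge1/\lambda\ge H$, and the claim is trivial.

**Telescoping.** Let $\pi$ consist of $\widehat\nu$ and a Markov best response to it. Along its trajectory, define
$$Z_h=\sum_{i<h}r_i+\widehat V_h(s_h)\in[0,H],\qquad X_h=Z_{h+1}-Z_h,\qquad\phi(z)=z-5\lambda z^2.$$
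With $\alpha_h=1-10\lambda Z_h\in[0,1]$, we have
$$\phi(Z_{h+1})-\phi(Z_h)=\alpha_hX_h-5\lambda X_h^2\le\alpha_h(X_h-5\lambda X_h^2).$$
By (1), the expectation of this given the history up to $s_h$ is at most $e_h(s_h)$. This is the step that requires unilateral variances.

Let $\sigma$ be the first step whose transition is not kept, or $H$ if there is none. By Lemma 4,
$$\mathbb E\phi(Z_{\sigma+1})\le\phi(Z_1)+\sum_{h,s}q_h^\pi(s)e_h(s)\le\widehat V_1(s_1)+\varepsilon/4.$$
Since $\phi$ maps $[0,H]$ into $[0,H]$,
$$\max_\mu V^{\mu,\widehat\nu}=\mathbb EZ_{H+1}\le\mathbb E\phi(Z_{\sigma+1})+H\zeta+5\lambda H^2\le\widehat V_1(s_1)+\varepsilon/2.$$
The same argument, applied to $H-Z_h$ and a best response to $\widehat\mu$, gives $\min_\nu V^{\widehat\mu,\nu}\ge\widehat V_1(s_1)-\varepsilon/2$. ∎

## 3. The lower bound

By exchanging the players, assume $B\ge A$. Put
$$m=\lfloor H/(C_0\Delta)\rfloor,\qquad W=7m,\qquad k=\lceil9\log_2m\rceil,$$
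where $C_0$ is a large absolute constant. Taking $C$ large makes $m$ exceed any required absolute constant.

**Overview.** The game hides keys $z_1,\dots,z_m$. Each key tells the learner which action to examine in order to find the next. The last key determines the value of the game.

Bellman operators are nonexpansive, so a key can affect the value substantially only if weak evidence for it is repeated at many steps. The danger is that a learner could search all those steps in parallel. We prevent this by secret-sharing the evidence independently at each step.

The game must also carry all the keys at once with only $S$ states. It does so by storing, behind each key, the location of a small certificate for that key. This device is inspired by cheat sheets in query complexity [14].

We first describe a circuit, then realize it as a game, and finally bound the information available to the learner.

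### 3.1 Registers and hidden data

Our circuits have real-valued gates of five kinds: the constant zero, maximum, minimum, addition of a constant in $[-4,4]$, and *registers*.

A *page* is a pair $(j,c)$ with $0\le j<m$ and $c\in\{0,1\}^k$. A register consists of *cells*. Each cell has $B$ entries on every page. Every entry is $+1$, except for hidden entries equal to $-1$, which we call *needles*.

A register has a set of admissible pages and one input $s_\alpha$, called a *selector*, for each admissible page $\alpha$. Each cell is a matrix game. The maximizer chooses an admissible page $\alpha$, the minimizer simultaneously chooses $b\in[B]$, and the payoff is $s_\alpha$ plus the chosen entry. The register outputs the minimum of the values of its cells.

**Selection rule.** Suppose $s_{\alpha^*}\ge s_\alpha+2$ for every other admissible page $\alpha$. Then $\alpha^*$ is weakly dominant in every cell. The register therefore outputs $s_{\alpha^*}-1$ if it has a needle on page $\alpha^*$, and $s_{\alpha^*}+1$ otherwise.

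The circuit has $W$ *windows*, numbered $0,\dots,W-1$. Each window has its own registers, of two types.

- **Grid registers.** There is a *bank* for each $(i,\sigma)\in[k]\times\{0,1\}$. A bank has a *grid* for each $(r,e)\in[k]\times\{0,1\}$. A grid is a $2m\times2m$ array of registers. A window thus has $n=16k^2m^2$ grid registers. Each has $R=\lfloor S/(4n)\rfloor$ cells.
- **Sheet registers.** Let $\mathcal R$ be the set of grid registers of all windows. Each window has a sheet register for every $(j,\rho,\sigma)\in[m-1]\times\mathcal R\times\{0,1\}$. Each has $R'=\lfloor S/(8mWn)\rfloor$ cells.

Since $S\ge H^{14}$, we have $1\le R'\le R\le4mWR'$.

**The hidden data.** Put $z_0=0^k$ and $U_0=\varnothing$. Generate *levels* $j=1,\dots,m$ in order, using fresh randomness for every choice.

1. Draw a uniform key $z_j\in\{0,1\}^k$.
2. In each window and each bank $(i,\sigma)$, draw bits $u_1,\dots,u_k$ uniformly subject to $u_1\oplus\dots\oplus u_k=\mathbf 1\{z_{j,i}=\sigma\}$. We call these *shares*. Grid $(r,e)$ is *true* at level $j$ if $u_r=e$, and *false* otherwise.
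3. Call a row *live* if it is not contained in $U_{j-1}$. In each true grid, choose a uniform live row, called *clean*. In every live row that is not clean, in any grid, *mark* a uniform register outside $U_{j-1}$. Give each marked register one needle on page $(j-1,z_{j-1})$.
4. Form $U_j$ by adding to $U_{j-1}$ the clean rows of true grids and the marked registers of false grids.
5. If $j<m$, then in every window give sheet register $(j,\rho,\sigma)$ one needle on page $(j,z_j)$ exactly when $\mathbf 1\{\rho\in U_j\}\ne\sigma$.

Each needle is placed uniformly and independently among its register's entries on the specified page.

In a given grid, each level uses up either one row or one register from each live row. So at every level there are at least $m$ live rows, and each has at least $m$ registers outside $U_{j-1}$.

### 3.2 The circuit

The wiring is public and does not depend on the hidden data. Write $\langle E\rangle=+1$ if the statement $E$ holds, and $-1$ otherwise.

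At time $t\in\{0,\dots,W\}$, put $\theta_j=t-6(j-1)$. The circuit has wires $Z_j(i,\sigma)$ for each $j\in[m]$ with $\theta_j\ge0$. It has wires $Y_j(\rho,\sigma)$ for each $j\in[m-1]$ with $\theta_j\ge2$. At the first time a wire exists, it is the constant zero. Window $t$ computes the time-$(t+1)$ versions of the time-$t$ wires.

We will maintain the invariant
$$Z_j(i,\sigma)=\theta_j\langle z_{j,i}=\sigma\rangle,\qquad
Y_j(\rho,\sigma)=(\theta_j-2)\big\langle\mathbf 1\{\rho\in U_j\}=\sigma\big\rangle.\tag{3}$$
Abbreviate
$$\mathrm{In}_j(\rho)=Y_j(\rho,1),\qquad\mathrm{Out}_j(\rho)=Y_j(\rho,0),\qquad\mathrm{Key}_j(c)=\min_iZ_j(i,c_i).$$
Under (3), $\mathrm{Key}_j(c)=\theta_j\langle c=z_j\rangle$.

Let $J$ be the largest $j\le m$ with $\theta_j\ge0$. Window $t$ is wired as follows.

**(a) Sheet registers.** If $Y_j(\rho,\sigma)$ exists, its sheet register admits all pages $(j,c)$, with selectors $\min\{Y_j(\rho,\sigma),\mathrm{Key}_j(c)\}$. The register's output is the new wire. Other sheet registers are unused.

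**(b) Grid registers.** A register $\rho$ in bank $(i,\sigma)$ admits page $(0,z_0)$ and all pages $(j-1,c)$ with $2\le j\le J$. The selector of page $(j-1,c)$ is
$$\min\Big\{Z_j(i,\sigma),\ \ \mathrm{Key}_{j-1}(c),\ \ \mathrm{In}_j(\rho)+2,\ \ \min_{1\le l<j}\mathrm{Out}_l(\rho)-4\Big\}.\tag{4}$$
Omit the second and fourth terms when $j=1$, and omit the third when $j=J$. Call the register's output $X(\rho)$.

**(c) Keys.** For each $j\le J$ and each grid $(r,e)$ of bank $(i,\sigma)$, compute
$$G_j(r,e)=\max_{\text{rows }I}\ \min\Big\{\max_{\rho\in I}\mathrm{Out}_{j-1}(\rho),\ \ \min_{\rho\in I}\max\{\mathrm{In}_{j-1}(\rho),X(\rho)\}\Big\}.$$
For $j=1$, use $\max_I\min_{\rho\in I}X(\rho)$ instead. Then compute
$$F_j=\max_{e_1\oplus\dots\oplus e_k=1}\ \min_rG_j(r,e_r).$$
The new key wire is $\max\{Z_j(i,\sigma)-1,\ \min\{Z_j(i,\sigma)+1,F_j\}\}$.

**Lemma 5.** Invariant (3) holds at all times. In particular, the output wire $Z_m(1,1)$ at time $W$ equals $(m+6)\langle z_{m,1}=1\rangle$.

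*Proof.* Newly created wires satisfy (3). Assume (3) at time $t$.

*Sheet wires.* In (a), the selector of page $(j,z_j)$ equals $Y_j(\rho,\sigma)\ge-\theta_j+2$. All other selectors equal $-\theta_j$. The selection rule and step 5 give (3) for the new sheet wire.

*Grid registers.* Let $j\le J$, and let $\rho\in U_j\setminus U_{j-1}$ belong to bank $(i,\sigma)$ of this window. On page $(j-1,z_{j-1})$, each of the last three terms of (4) that is present is at least $\theta_j$. That selector therefore equals $Z_j(i,\sigma)\ge-\theta_j$.

Every other admissible page $(j'-1,c)$ has selector at most $-\theta_j-2$:

- If $j'=j$ and $c\ne z_{j-1}$, the second term is $-\theta_j-6$.
- If $j'<j$, the third term is $-\theta_{j'}+4\le-\theta_j-2$.
- If $j'>j$, the fourth term is at most $\mathrm{Out}_j(\rho)-4=-\theta_j-2$.

By the selection rule,
$$X(\rho)=Z_j(i,\sigma)+\langle\rho\text{ is not marked at level }j\rangle.\tag{5}$$

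*Key wires.* For $j\ge2$, the wires $\mathrm{In}_{j-1}$ and $\mathrm{Out}_{j-1}$ have magnitude $\theta_j+4$.

Suppose $z_{j,i}=\sigma$. In a true grid, the clean row is live. Each of its registers either lies in $U_{j-1}$ or has $X(\rho)=\theta_j+1$ by (5). Thus $G_j\ge\theta_j+1$ for every true grid of the bank. Choosing $e_r=u_r$ gives $F_j\ge\theta_j+1$, so the new wire equals $\theta_j+1$.

Suppose $z_{j,i}\ne\sigma$. In a false grid, a row that is not live contributes at most $-\theta_j-4$. A live row contains a marked register outside $U_{j-1}$, for which (5) gives $X(\rho)=-\theta_j-1$. Thus $G_j\le-\theta_j-1$ for every false grid of the bank. The shares have even parity, so every odd vector $(e_r)$ selects some false grid. Hence $F_j\le-\theta_j-1$, and the new wire equals $-\theta_j-1$. ∎

### 3.3 From the circuit to a Markov game

**Size.** Outside its registers, a window has constant depth and $O(mWn2^k)=O(m^{13}\log^2m)$ gates. Their fan-ins, and the number of pages, are at most $m2^k\le A\le B$. Implement the minimum over a register's cells by a tree of depth $\Delta$ and fan-in at most $B$. This is possible because $S\le B^\Delta$.

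Insert identity gates so that edges join consecutive layers and all cells of a window lie in one layer. Call this the window's *noisy layer*. It contains only cells and identity gates.

Every layer has at most
$$nR+2mWnR'+O(m^{13}\log^2m)\le S/2+O(m^{13}\log^2m)\le S-3$$
gates. The total depth is $O(m\Delta)$, which is less than $H/2$ when $C_0$ is large.

**The game.** Use rewards in $[-\frac12,\frac12]$. Adding $\frac12$ to all of them restores the original normalization.

Gates are states. Play starts at the output and moves toward the inputs, one layer per step. At a maximum or minimum gate, the corresponding player chooses an input. At a cell, the players choose an admissible page and an index $b$, and play proceeds to that page's selector. Surplus actions duplicate existing ones.

There are three absorbing states, called good, bad and neutral. They pay $\frac12$, $-\frac12$ and $0$ respectively in each of the last $\lfloor H/2\rfloor$ steps, and zero before that. Constant gates lead to the neutral state. Put
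$$D=\tfrac12\lfloor H/2\rfloor,\qquad p=\frac1W,\qquad\omega_l=\frac{8\varepsilon}{m}(1-p)^l,\qquad\beta_t=\frac{\omega_{t+1}}{pD}.$$
Then $\beta_t\le\beta:=280\varepsilon/H\le\frac12$.

In the noisy layer of window $t$, play proceeds as described only with probability $1-p$. Otherwise it exits, to the good state with probability $(1+\beta_tx)/2$ and to the bad state with the remaining probability. Here $x$ is the chosen entry at a cell, and $x=0$ at an identity gate.

For a gate $g$, let $l(g)$ count the noisy layers at or after $g$ in the order of play. A gate that adds the constant $a$ pays $\omega_{l(g)}a$, which lies in $[-\frac12,\frac12]$. All other gates pay zero.

By backward induction, the value of state $g$ is $\omega_{l(g)}$ times its circuit value. The only nontrivial case is a noisy layer. There, choosing an entry $x$ and an input of circuit value $s$ yields
$$pD\beta_tx+(1-p)\omega_ts=\omega_{t+1}(x+s).$$
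Since $(1-p)^W\ge1/4$, Lemma 5 gives
$$V^\star\ge2\varepsilon\ \text{ if }z_{m,1}=1,\qquad V^\star\le-2\varepsilon\ \text{ if }z_{m,1}=0.\tag{6}$$

**Queries.** Only transitions out of cells depend on the hidden data. Call such a transition a *query* to the chosen entry. Its answer is "continue", "good" or "bad". An episode makes at most one query in each window.

The KL divergence between the answers for entries $+1$ and $-1$ is
$$p\beta_t\log\frac{1+\beta_t}{1-\beta_t}\ \le\ d:=3p\beta^2.$$
Define
$$T_0=\Big\lfloor\frac{m^2RB}{256\,d}\Big\rfloor=\Theta\Big(\frac{mH^2SB}{k^2\varepsilon^2}\Big).$$
We will show that $mT_0$ episodes do not suffice to learn $z_{m,1}$.

### 3.4 One share is hard to learn

Fix a level $j$ and all data of earlier levels. A *unit* consists of a share $u_r$ and the level-$j$ needles in its two grids $(r,0)$ and $(r,1)$.

**Lemma 6.** Suppose $u_r$ is uniform and an adaptive strategy makes at most $T_0$ queries to its unit. Let $\gamma=\mathbb E[(-1)^{u_r}\mid\text{transcript}]$. Then $\mathbb E|\gamma|\le\frac12$.

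*Proof.* The quantity $\mathbb E|\gamma|$ is the total variation distance between the transcripts for $u_r=0$ and $u_r=1$. Compare each with the experiment in which both grids are false. It then suffices to show that $T_0$ queries distinguish a true grid from a false grid with total variation at most $\frac14$.

Let $P_0$ be the transcript law for a false grid. Each live row then has an independent needle, uniform among at least $mRB$ entries. Let $P_I$ be the law when the live row $I$ is clean. The law for a true grid is the average of the $P_I$.

Let $N_I$ count the queries to row $I$, and put $\kappa=8T_0/m$. Halt the strategy just before $N_I$ would exceed $\kappa$, and let $P'_0,P'_I$ be the resulting laws. Under $P'_I$, a uniformly chosen candidate position in row $I$ is queried at most $\kappa/(mRB)$ times in expectation. Convexity and the chain rule give
$$\mathrm{KL}(P'_I\,\|\,P'_0)\le\frac{d\kappa}{mRB}\le\frac1{32}.$$
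By Pinsker's inequality, every transcript event $E$ satisfies
$$P_0(E)\le P_0(N_I>\kappa)+P_0(E,\ N_I\le\kappa)\le P_0(N_I>\kappa)+P_I(E)+\tfrac18.$$
There are at least $m$ live rows, so the average of $P_0(N_I>\kappa)$ is at most $T_0/(m\kappa)=\frac18$. Averaging over $I$ proves the claim. ∎

### 3.5 Keys are learned one at a time

Fix a learner that uses $mT_0$ episodes, and divide them into $m$ phases of length $T_0$. Define the *staged experiment* as follows: during phase $j$, all needles on pages $(l,z_l)$ with $l\ge j$ are invisible, meaning that they behave as $+1$.

Let $\tau_j$ be the transcript through phase $j$, including the learner's random seed. Put $\eta=2kW2^{-k}$.

**Lemma 7.** In the staged experiment, the law of $(z_j,\tau_j)$ is within total variation $\eta$ of a law under which $z_j$ is uniform and independent of $\tau_j$.

*Proof.* Condition on all data of levels below $j$ and on $\tau_{j-1}$. That transcript depends only on those levels, so level $j$ still has the law described in §3.1. In phase $j$, the only visible needles not fixed by the conditioning are the grid needles of level $j$.

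Let $Q$ be the reference experiment in which the level-$j$ shares are independent uniform bits, independent of $z_j$. Under $Q$, the key $z_j$ is independent of the transcript. The units are independent, and each answer depends on at most one unit. They therefore remain independent conditionally on the transcript.

Each unit lies in one window, so it receives at most $T_0$ queries in phase $j$. Let $\gamma_r$ be the posterior mean of $(-1)^{u_r}$ under $Q$ at the end of the phase. We claim that in each bank,
$$\mathbb E_Q\prod_{r=1}^k|\gamma_r|\le2^{-k}.\tag{7}$$

This is the standard product argument for fixed per-instance budgets (cf. [15]). Given a unit's local history $h$, let $\Gamma(h)$ be the largest conditional expectation of its final $|\gamma|$ achievable with at most $T_0-|h|$ further queries. Then $\Gamma(h)\ge|\gamma(h)|$, and $\Gamma(\varnothing)\le\frac12$ by Lemma 6.

A query changes at most one unit's $\Gamma$. Because the posterior is a product, the query cannot increase that $\Gamma$ in conditional expectation. The product of the $\Gamma$'s in a bank is thus a supermartingale, which proves (7).

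Given $z_j$, the actual law of the shares has density
$$\prod_{\text{banks}}\Big(1\pm\prod_r(-1)^{u_r}\Big)$$
with respect to $Q$. The product ranges over the banks of all windows, and the signs are determined by $z_j$. Conditional independence shows that the likelihood ratio of the transcript is
$$L=\prod_{\text{banks}}\Big(1\pm\prod_r\gamma_r\Big)\ \ge\ 1-\sum_{\text{banks}}\prod_r|\gamma_r|.$$
There are $2kW$ banks, so the total variation distance $\mathbb E_Q(1-L)_+$ is at most $\eta$. Averaging over the conditioning completes the proof. ∎

**Lemma 8.** The joint laws of the hidden data and the full transcript in the staged and real experiments are within total variation $O(\sqrt{k/m})$.

*Proof.* By the chain rule, the KL divergence from the staged law to the real law is at most $d$ times the expected number of queries to invisible needles. This expectation, and those below, are taken in the staged experiment.

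For $1\le j<m$, let $M_j$ count the queries to page $(j,z_j)$ during phases $1,\dots,j$. There are at most $mWT_0$ queries in total, so Lemma 7 gives
$$\mathbb EM_j\le mWT_0(2^{-k}+\eta)\le2\eta\,mWT_0.$$

Each register has at most one needle on this page. Given $\tau_j$ and all other hidden data, its position within the register is still uniform, because it has been invisible throughout. The expected number of these queries that hit a needle is therefore at most $\mathbb EM_j/(R'B)$.

Summing over $j$ bounds the KL divergence by
$$\frac{2\eta\,m^2W\,dT_0}{R'B}\le\frac{\eta\,m^4W}{128}\cdot\frac R{R'}\le\frac{\eta\,m^5W^2}{32}=O(k/m),$$
where the last step uses $2^k\ge m^9$ and $W=7m$. Pinsker's inequality completes the proof. ∎

### 3.6 Proof of Theorem 2

By Lemma 7 with $j=m$ and by Lemma 8, any learner using $mT_0$ episodes guesses $z_{m,1}$ with probability at most
$$\tfrac12+\eta+O(\sqrt{k/m})\le0.6 .$$

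Now suppose that $T$ episodes suffice to output an $\varepsilon$-Nash pair $(\mu,\nu)$ with probability $2/3$. For such a pair, $V^{\mu,\nu}$ and $V^\star$ both lie between the two best-response values. Hence $|V^{\mu,\nu}-V^\star|\le\varepsilon$.

Another $O(H^2/\varepsilon^2)$ episodes estimate $V^{\mu,\nu}$ to within $\varepsilon/2$ with probability $0.99$. By (6), the sign of the estimate identifies $z_{m,1}$ with probability at least $0.66$. Therefore
$$T+O(H^2/\varepsilon^2)\ \ge\ mT_0=\Omega\Big(\frac{m^2H^2SB}{k^2\varepsilon^2}\Big)=\Omega\Big(\frac{H^4S(A+B)}{\Delta^2\varepsilon^2\log^2H}\Big).$$
The additive term is negligible, and the theorem follows. ∎

The proof gives the same lower bound for estimating $V^\star$ to within $\varepsilon$, even when the rewards are known. The bound also applies to learning $\varepsilon$-coarse correlated equilibria, whose values in a zero-sum game are within $\varepsilon$ of $V^\star$.
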